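\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[A boundary layer approach to the magnitude function]{A boundary layer approach to the magnitude function of Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

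\begin{document}

\begin{abstract}
Gimperlein and Goffeng proved that the magnitude function of a smooth, compact domain $X\subset\R^{2m-1}$ is meromorphic in $\C$, that its poles are scattering resonances, and that its expansion at infinity is governed by the curvature of $\partial X$. We give a short proof of their theorem which uses no pseudo-differential calculus. The continuation comes from the power series of $\e^{-R|x|}$, and the expansion from an ordinary differential equation with constant coefficients in the normal variable. The same equation yields the values of the leading coefficients and the structure of all the others.
\end{abstract}

\maketitle

\section{Introduction}

Magnitude is a measure of the size of a metric space, due to Leinster \cite{leinster}; a survey is \cite{leinmeck}. For a finite set $\Xi\subset\R^n$ the matrix $(\e^{-|x-y|})_{x,y\in\Xi}$ is positive definite, and $\mathrm{mag}(\Xi)$ is the sum of the entries of its inverse. For a compact set $X\subset\R^n$ one takes the supremum over finite subsets. The \emph{magnitude function} of $X$ is $\M_X(R):=\mathrm{mag}(R\cdot X)$, $R>0$.

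Throughout, $n=2m-1$ is odd and $\omega_n$ is the volume of the unit ball $B_n$. Our starting point is a theorem of Meckes \cite{meckes}. After rescaling, it says that for compact $X\subset\R^n$ and $R>0$,
\begin{equation}\label{meckes}
\M_X(R)=\frac{1}{n!\omega_nR}\inf\left\{\|(R^2-\Delta)^{m/2}f\|_{L^2(\R^n)}^2: f\in H^m(\R^n),\ f|_X=1\right\}.
\end{equation}

Leinster and Willerton \cite{leinwill} conjectured that for convex $X$ the function $\M_X$ is a polynomial whose coefficients are multiples of the intrinsic volumes $V_j(X)$. Barcel\'o and Carbery \cite{barcarbs} showed that this fails for $B_5$. Gimperlein and Goffeng \cite{gg} then established an asymptotic substitute, and the purpose of this article is to give a simpler proof of it.

A smooth, compact domain is the closure of a bounded open set with $C^\infty$-boundary. Put $\Gamma_\alpha:=\{R\neq0:|\arg R|<\alpha\}$ and $\C_+:=\Gamma_{\pi/2}$.

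\begin{thm}[Gimperlein--Goffeng]\label{mainthm}
Let $X$ be a smooth, compact domain in $\R^n$, $n=2m-1$, and let $0<\alpha<\pi/2$.
\begin{enumerate}
\item[a)] $\M_X$ is the restriction of a meromorphic function on $\C$.
\item[b)] This function has no poles in $\Gamma_{\frac{\pi}{n+1}}\cup\{R\in\Gamma_\alpha:\re R\geq C_{\alpha,X}\}$, for some $C_{\alpha,X}\geq0$. All its poles lie in $\mathrm{P}_\Lambda(X)\setminus\{0\}$, where $\mathrm{P}_\Lambda(X)$ is the set of generalized scattering resonances of Definition \ref{resonances}.
\item[c)] There are numbers $c_j(X)$ such that, for every $N$,
$$\M_X(R)=\frac{1}{n!\omega_n}\sum_{j=0}^Nc_j(X)R^{n-j}+\cO(|R|^{n-N-1})\quad\text{as $\re R\to+\infty$ in $\Gamma_\alpha$.}$$
\item[d)] With $H$ the mean curvature of $\partial X$,
$$c_0=\vol_n(X),\quad c_1=m\vol_{n-1}(\partial X),\quad c_2=\frac{m^2}{2}(n-1)\int_{\partial X}H\,\rd S.$$
For convex $X$ and $j=0,1,2$ this means $c_j=m^j\omega_jV_{n-j}(X)$.
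\item[e)] For $j\geq1$, $c_j$ is the integral over $\partial X$ of a universal polynomial in the second fundamental form $L$ and its covariant derivatives. Its terms are complete contractions of
$$\nabla_{\partial X}^{k_1}L\otimes\cdots\otimes\nabla_{\partial X}^{k_r}L,\qquad (k_1+1)+\cdots+(k_r+1)=j-1.$$
In particular, for $j\geq2$ each term contains at most $j-2$ covariant derivatives.
\end{enumerate}
\end{thm}

\begin{remark}
Two formulations in \cite{gg} have been made precise here, because their literal readings are false. Part c) is stated there for sectors in $\C_+$. Some restriction on the sector is needed: the spherical shell computed in \cite{gg} has poles with unbounded real part, so there is no expansion in $\C_+$ itself. We allow every angle $\alpha<\pi/2$, as in part b). Part e) is stated there with exactly $j-2$ derivatives in each term. This would force $c_3(B_3)=0$, whereas $c_3(B_3)=8\pi$ by \cite{barcarbs}. The count above is the weight $j-1$ which appears in the proof in \cite{gg}.
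\end{remark}

\begin{remark}
The proof in \cite{gg} builds a Calder\'on projector from layer potentials and inverts one of its blocks in a calculus of mixed order pseudo-differential systems with parameter. It takes the constants in d) from Willerton's formulas for balls \cite{will} and obtains e) from invariant theory. The only other approach we know is that of Gimperlein, Goffeng and Louca \cite{ggl1,ggl2}. It extends to manifolds and to even dimensions, and it gives the expansion for $|\arg R|<\frac{\pi}{n+1}$ through a Wiener--Hopf factorization of a full symbol. Both approaches describe an inverse operator to all orders.

We approximate a single function instead, the minimizer in \eqref{meckes}. By the identity \eqref{duality}, a crude $L^2$-bound for the minimizer is then enough to control the error. Beyond \eqref{meckes} and basic Fourier and functional analysis, we use only the three textbook theorems stated in Appendix \ref{app}.
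\end{remark}

\begin{remark}
The individual tools are not new. The operator $\cZ(R)$ of Section \ref{operator} and formula \eqref{magZ} come from \cite{meckes,ggl1,ggl2}, and Fredholm theory is also how $\M_X$ is continued in \cite{gg,ggl1}. Lemma \ref{global} is a case of the estimates with parameter of Agmon \cite{agmon62} and Agranovich--Vishik \cite{agvi}. We prove it directly, from the classical Wiener--Hopf factorization of $R^2+|\xi|^2$, in the form known as $T$-coercivity \cite{bcz}. The boundary layer ansatz goes back to Vishik and Lyusternik \cite{vily}. Leinster and Meckes \cite{leinmeck} observed that magnitude is proportional to the integral of the minimizer, and Willerton \cite{willpot} applied this to balls. Equation \eqref{duality} is a version of their formula for approximate minimizers.
\end{remark}

\subsection*{Contents of the paper}
Section \ref{operator} expresses $\M_X$ through a family of Fredholm operators. Section \ref{reduction} shows that these are invertible in the region of part b). Parts c), d) and e) are proved in Section \ref{asymptotics}. Part a) and the statement on resonances follow in Section \ref{mero}.

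\medskip
\noindent\emph{Notation:} We set $\Omega:=\R^n\setminus X$, $H^s:=H^s(\R^n)$ and $P_R:=(R^2-\Delta)^m$. The pairing $\langle\cdot,\cdot\rangle$ of distributions with functions is bilinear. The unit normal $\nu$ of $\partial X$ points into $\Omega$, and $L=\rd\nu$, so that $\tr L=(n-1)H$. The angle $\alpha\in(0,\pi/2)$ is fixed.

\section{Magnitude and the magnitude operator}\label{operator}

In this section $X$ may be any nonempty compact set. Functions in $H^m$ are continuous, as $m>n/2$. Define the Hilbert spaces
$$\V:=\{v\in H^m:v|_X=0\},\qquad \W:=\{w\in H^{-m}:\langle w,v\rangle=0\text{ for all }v\in\V\},$$
and the space of restrictions $H^m(X):=H^m/\V$. Every $w\in\W$ is supported in $X$. Thus $\langle w,f\rangle$ is defined for $f\in H^m_{\rm loc}$, and it depends only on $f|_X$. On $H^m$ we use the form
\begin{equation}\label{form}
\begin{split}
a_R(u,v):=\langle P_Ru,\bar v\rangle&=\int(R^2+|\xi|^2)^m\,\hat u\,\overline{\hat v}\,\rd\xi\\
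&=\sum_{k=0}^m\binom mkR^{2m-2k}\int\nabla^ku\cdot\nabla^k\bar v\,\rd x
\end{split}
\end{equation}
and the norm $\|u\|_R:=a_{|R|}(u,u)^{1/2}$. Here $\hat u$ is the unitary Fourier transform. Note that $|a_R(u,v)|\leq\|u\|_R\|v\|_R$.

For $R\neq0$ let
$$K_R(x):=\frac{\e^{-R|x|}}{n!\omega_nR}.$$
The formula for the Poisson kernel \cite[Chapter I, Theorem 1.14]{steinweiss} reads $\int K_R(x)\e^{-ix\xi}\rd x=(R^2+|\xi|^2)^{-m}$ for $R>0$, and hence for $R\in\C_+$. For these $R$, convolution with $K_R$ is the inverse of $P_R:H^m\to H^{-m}$. By analytic continuation, $P_RK_R=\delta_0$ for all $R\neq0$.

\begin{lem}\label{kernel}
Let $B\supset X$ be an open ball. The operators $\W\to H^m(B)$, $w\mapsto(K_R*w)|_B$, depend holomorphically on $R\in\C$, except for a simple pole at $0$ with residue of rank one. Each differs from the operator at $R=1$ by a compact operator.
\end{lem}

\begin{proof}
In the series $R^{-1}\e^{-R|x|}=R^{-1}-|x|+\frac12R|x|^2-\cdots$ the term $|x|$ does not depend on $R$. Separating even and odd powers of $|x|$, we get
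$$n!\omega_n(K_R-K_1)(x)=R^{-1}+F(R,x)+|x|^3G(R,x)$$
with $F$ and $G$ entire on $\C^{1+n}$. Convolution with the constant $R^{-1}$ is the rank one operator $w\mapsto R^{-1}\langle w,1\rangle$. The rest of the kernel may be replaced by $k_R:=\psi\cdot(F+|x|^3G)$, where $\psi\in C_c^\infty(\R^n)$ equals $1$ near $\{x-y:x\in\overline B,\ y\in X\}$.

The derivatives of $|x|^3$ of order at most $n+2=2m+1$ are homogeneous of degree greater than $-n$, so they are locally integrable. The derivatives of $k_R$ up to this order are therefore entire functions of $R$ with values in $L^1$. Hence convolution with $k_R$ is an entire family of operators $H^{-m}\to H^{m+1}$. Finally, restriction $H^{m+1}\to H^m(B)$ is compact by Rellich's theorem.
\end{proof}

\begin{deef}
For $R\neq0$, the \emph{magnitude operator} is
$$\cZ(R):\W\to H^m(X),\qquad \cZ(R)w:=(K_R*w)|_X.$$
When it is invertible, we put $w_R:=\cZ(R)^{-1}1$ and $h_R:=K_R*w_R$. Thus $h_R|_X=1$ and $P_Rh_R=w_R$.
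\end{deef}

\begin{prop}\label{fredholm}
The operator $\cZ(R)$ is Fredholm of index zero for $R\neq0$. For $R>0$ it is invertible, and
\begin{equation}\label{magZ}
\M_X(R)=\frac{\langle w_R,1\rangle}{n!\omega_nR}.
\end{equation}
\end{prop}

\begin{proof}
For $R>0$, the space $K_R*\W=P_R^{-1}\W$ is the orthogonal complement of $\V$ for the inner product $a_R$. It projects isomorphically onto $H^m/\V$, so $\cZ(R)$ is invertible. Being orthogonal to $\V$, the function $h_R$ is the minimizer in \eqref{meckes}, and $a_R(h_R,h_R)=\langle w_R,\overline{h_R}\rangle=\langle w_R,1\rangle$. For general $R$, the difference $\cZ(R)-\cZ(1)$ is compact by Lemma \ref{kernel}.
\end{proof}

From now on \eqref{magZ} defines $\M_X$, as a holomorphic function, on the open set where $\cZ(R)$ is invertible.

\section{Reduction to a half-space}\label{reduction}

Let $X$ now be a smooth, compact domain. The form $a_R$ is not coercive when $|\arg R|\geq\frac{\pi}{n+1}$. We restore positivity by testing $u$ against $Tu$, for an operator $T=T(R)$ which respects supports and satisfies
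\begin{equation}\label{T}
\|Tu\|_R\leq C\|u\|_R,\qquad \|u\|_R^2\leq C\re a_R(u,Tu),
\end{equation}
with $C$ independent of $u$ and $R$.

\begin{lem}\label{half}
For $R\in\Gamma_\alpha$ there is an operator $T_0$ on $H^m$ satisfying \eqref{T} with $C=C(\alpha,n)$, such that $T_0u$ vanishes on $\{x_n\leq0\}$ whenever $u$ does.
\end{lem}

\begin{proof}
Write $\xi=(\xi',\xi_n)$ and $\lambda:=(R^2+|\xi'|^2)^{1/2}\in\Gamma_\alpha$. Define
$$\widehat{T_0u}:=\left(\frac{\lambda+i\xi_n}{\bar\lambda+i\xi_n}\right)^m\hat u=\left(1+\frac{\lambda-\bar\lambda}{\bar\lambda+i\xi_n}\right)^m\hat u.$$
For fixed $\xi'$, the multiplier $(\bar\lambda+i\xi_n)^{-1}$ is convolution in $x_n$ with $\e^{-\bar\lambda x_n}1_{x_n>0}$. This gives the support property. Since $R^2+|\xi|^2=(\lambda+i\xi_n)(\lambda-i\xi_n)$,
$$a_R(u,T_0u)=\int|\lambda+i\xi_n|^{2m}|\hat u|^2\,\rd\xi.$$
If $z_1,z_2\in\C$ enclose an angle of at most $\beta<\pi$, then $|z_1+z_2|\geq\cos(\beta/2)(|z_1|+|z_2|)$. Apply this to $R^2+|\xi'|^2$ with $\beta=2\alpha$, and to $\lambda\pm i\xi_n$ with $\beta=\alpha+\pi/2$. It follows that $|\lambda+i\xi_n|^2$ and $|\bar\lambda+i\xi_n|^2$ are both comparable to $|R|^2+|\xi|^2$, which proves \eqref{T}.
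\end{proof}

\begin{lem}\label{global}
There is an $R_0\geq1$ such that for $R\in\Gamma_\alpha$ with $|R|\geq R_0$, some operator $T:\V\to\V$ satisfies \eqref{T} with $C=C(\alpha,X)$.
\end{lem}

\begin{proof}
Let $p\in\partial X$ and $0<\varepsilon<1$. After a rigid motion, which does not change $a_R$, the set $X$ agrees in a neighborhood $O_p$ of $p$ with $\{x_n\leq\rho(x')\}$, where $\rho\in C_c^\infty(\R^{n-1})$ and $|\nabla\rho|\leq\varepsilon$. The operator $\Phi u(x):=u(x',x_n+\rho(x'))$ is unitary on $L^2$. By the chain rule, $\Phi^{-1}\nabla^k\Phi-\nabla^k$ is a differential operator of order at most $k$ with bounded coefficients, and those of order $k$ are $\cO(\varepsilon)$. So the last expression in \eqref{form} gives, for $|R|\geq1$,
$$|a_R(\Phi u,\Phi v)-a_R(u,v)|\leq\left(C_n\varepsilon+C_\rho|R|^{-1}\right)\|u\|_R\|v\|_R.$$
This applies to $a_{|R|}$ as well, and so compares $\|\Phi u\|_R$ with $\|u\|_R$. Fix $\varepsilon$ small in terms of $\alpha$ and $n$. Then $T_p:=\Phi^{-1}T_0\Phi$ satisfies \eqref{T} on $H^m$ for large $|R|$. If $u\in\V$ is supported in $O_p$, then $T_pu$ vanishes on $X\cap O_p$.

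Cover $\partial X$ by $O_{p_1},\dots,O_{p_q}$ and write $T_i:=T_{p_i}$. Choose real smooth functions with $\chi_0+\cdots+\chi_q=1$ on $\overline\Omega$, where $\chi_0|_X=0$ and $\chi_i\in C_c^\infty(O_{p_i})$ for $i\geq1$. The operator $T:=\sum_{i=0}^q\chi_iT_i\chi_i$ maps $\V$ to $\V$ and is uniformly bounded for $\|\cdot\|_R$. By the Leibniz rule, $a_R(u,\chi_iv)=a_R(\chi_iu,v)+\cO(|R|^{-1})\|u\|_R\|v\|_R$. Therefore
$$\re a_R(u,Tu)\geq C^{-1}\sum_{i=0}^q\|\chi_iu\|_R^2-\cO(|R|^{-1})\|u\|_R^2.$$
For $u\in\V$ we have $u=\sum\chi_iu$, so the sum is at least $\|u\|_R^2/(q+1)$. It absorbs the error term when $|R|$ is large.
\end{proof}

\begin{cor}\label{invertible}
The operator $\cZ(R)$ is invertible on $\Gamma_{\frac{\pi}{n+1}}$ and on $\{R\in\Gamma_\alpha:|R|\geq R_0\}$. On the second set, $\|h_R\|_{L^2}$ is bounded.
\end{cor}

\begin{proof}
By Proposition \ref{fredholm}, injectivity suffices. If $\cZ(R)w=0$, then $u:=K_R*w$ lies in $\V$, and $a_R(u,v)=\langle w,\bar v\rangle=0$ for all $v\in\V$. On the second set, taking $v=Tu$ gives $u=0$. On the first, let $\theta:=\arg R$. The argument of $R^2+|\xi|^2$ lies between $0$ and $2\theta$, and $m|\theta|<\pi/2$. Hence
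\begin{equation}\label{narrow}
\re\left(\e^{-im\theta}a_R(u,u)\right)>0\qquad\text{for }u\neq0,\ R\in\Gamma_{\frac{\pi}{n+1}},
\end{equation}
and again $u=0$. In both cases $w=P_Ru=0$.

For the bound, fix $g\in C_c^\infty(\R^n)$ with $g|_X=1$ and put $u:=h_R-g\in\V$. Since $a_R(h_R,Tu)=0$,
$$\|u\|_R^2\leq C|a_R(g,Tu)|\leq C^2\|g\|_R\|u\|_R.$$
Thus $|R|^m\|u\|_{L^2}\leq\|u\|_R\leq C^2\|g\|_R=\cO(|R|^m)$.
\end{proof}

This proves the first assertion of Theorem \ref{mainthm}b), with $C_{\alpha,X}=R_0$.

\section{Asymptotics of $\M_X$}\label{asymptotics}

We construct an explicit approximation to $h_R$ and show that its integral computes $\M_X$.

\subsection{The boundary layer}
For small $\delta$, the map $(y,t)\mapsto y+t\nu(y)$ identifies $\partial X\times[0,\delta]$ with a collar in $\overline\Omega$. The Euclidean metric becomes $\rd t^2+|(1+tL)\rd y|^2$. Hence $\rd x=J\,\rd t\,\rd S$, where $J:=\det(1+tL)=\sum_lJ_l(y)t^l$, and
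\begin{equation}\label{laplace}
\Delta=\partial_t^2+\frac{\partial_tJ}{J}\partial_t+J^{-1}\mathrm{div}_{\partial X}\left(J(1+tL)^{-2}\nabla_{\partial X}\,\cdot\,\right).
\end{equation}
The Taylor series of $\partial_tJ/J$ at $t=0$ is $\sum_{k\geq1}(-t)^{k-1}\tr(L^k)$. Write that of the last term as $\sum_{k\geq2}t^{k-2}D_k$, with differential operators $D_k$ on $\partial X$. In the variable $s=Rt$, the operator $1-R^{-2}\Delta$ then has the formal expansion $\sum_kR^{-k}Q_k$, where
$$Q_0=1-\partial_s^2,\qquad Q_1=-(\tr L)\partial_s,\qquad Q_k=-(-s)^{k-1}\tr(L^k)\partial_s-s^{k-2}D_k\quad(k\geq2).$$
Accordingly $R^{-2m}P_R$ has the formal expansion $\sum_kR^{-k}A_k$, where
$$A_k:=\sum_{k_1+\cdots+k_m=k}Q_{k_1}\cdots Q_{k_m}.$$

These operators act on \emph{profiles}, by which we mean functions $\e^{-s}p(y,s)$ with $p$ a polynomial in $s$ with coefficients in $C^\infty(\partial X)$. The first profile is
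$$U_0(s):=\e^{-s}\sum_{k=0}^{m-1}\frac{s^k}{k!}=1+\cO(s^m).$$

\begin{lem}\label{profiles}
There are unique profiles $U_1,U_2,\dots$, each divisible by $s^m$, such that
\begin{equation}\label{recursion}
A_0U_k+A_1U_{k-1}+\cdots+A_kU_0=0\qquad\text{for all }k\geq0.
\end{equation}
\end{lem}

\begin{proof}
We have $A_0(\e^{-s}p)=\e^{-s}(2-\partial_s)^m\partial_s^mp$, and $2-\partial_s$ is bijective on polynomials. So $A_0U_0=0$, and $A_0$ maps the profiles divisible by $s^m$ bijectively onto all profiles.
\end{proof}

Fix $N$ and a function $\chi\in C_c^\infty([0,\delta))$ which equals $1$ near $0$. Define
$$\tilde h_R:=\begin{cases}1&\text{on }X,\\ \chi(t)\sum_{k=0}^NR^{-k}U_k(y,Rt)&\text{on the collar},\\ 0&\text{elsewhere}.\end{cases}$$
This function is smooth up to $\partial X$ from both sides and equals $1+\cO(t^m)$ on the collar. Hence $\tilde h_R\in H^m$.

\begin{lem}\label{residual}
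The function $f_R:=(P_R\tilde h_R)|_\Omega$ is supported in the collar, and $\sup|f_R|=\cO(|R|^{n-N})$ for $R\in\Gamma_\alpha$, $|R|\geq1$.
\end{lem}

\begin{proof}
Let $\mathcal G_k$ be the linear span of the functions
$$R^{-j}(Rt)^l\e^{-Rt}b(y,t),\qquad j\geq k,\quad l\geq0,\quad b\in C^\infty(\partial X\times[0,\delta]).$$
Each of them is $\cO(|R|^{-k})$ uniformly on the collar, because $\re R\geq|R|\cos\alpha$. The space $\mathcal G_k$ is preserved by $R^{-1}\partial_t$, by derivatives along $\partial X$, and by multiplication with $Rt$ or with a smooth function. Multiplication by $R^{-1}$ or by $t=R^{-1}(Rt)$ maps it into $\mathcal G_{k+1}$. To compute $(1-R^{-2}\Delta)^m\tilde h_R$ modulo $\mathcal G_{N+1}$, we may therefore replace $\chi$ and the coefficients of \eqref{laplace} by their Taylor polynomials of degree $N$ in $t$. By \eqref{recursion},
$$R^{-2m}f_R\equiv\sum_{k=0}^NR^{-k}\sum_{l=0}^k(A_lU_{k-l})(y,Rt)=0\pmod{\mathcal G_{N+1}}.$$
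The claim follows, as $2m-N-1=n-N$.
\end{proof}

\subsection{Existence of the expansion}

\begin{prop}\label{expansion}
Theorem \ref{mainthm}c) holds with $c_0=\vol_n(X)$ and
\begin{equation}\label{cj}
c_j=\sum_{k+l=j-1}\int_{\partial X}J_l(y)\int_0^\infty s^lU_k(y,s)\,\rd s\,\rd S(y),\qquad j\geq1.
\end{equation}
\end{prop}

\begin{proof}
Let $R\in\Gamma_\alpha$, $|R|\geq R_0$. Fix $g\in C_c^\infty(\R^n)$ equal to $1$ near the union of $X$ and the collar. Since $\tilde h_R|_X=1$ and $P_R$ is symmetric for the bilinear pairing,
\begin{equation}\label{duality}
\begin{split}
\langle w_R,1\rangle=\langle P_Rh_R,\tilde h_R\rangle&=\langle P_Rg,\tilde h_R\rangle+\langle P_R\tilde h_R,h_R-g\rangle\\
&=R^{2m}\int_{\R^n}\tilde h_R\,\rd x+\int_\Omega f_R\,(h_R-g)\,\rd x.
\end{split}
\end{equation}
The last step uses that $h_R-g\in\V$ is an $H^m$-limit of functions in $C_c^\infty(\Omega)$, by Theorem \ref{trace}. The last integral is $\cO(|R|^{n-N})$ by Corollary \ref{invertible} and Lemma \ref{residual}. So \eqref{magZ} gives
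$$n!\omega_n\M_X(R)=R^n\int_{\R^n}\tilde h_R\,\rd x+\cO(|R|^{n-N-1}).$$
Now
$$\int_{\R^n}\tilde h_R\,\rd x=\vol_n(X)+\sum_{k=0}^N\sum_lR^{-k}\int_{\partial X}J_l\int_0^\infty\chi(t)\,t^lU_k(y,Rt)\,\rd t\,\rd S.$$
Omitting $\chi$ causes an error which is exponentially small in $|R|$. The inner integral then equals $R^{-l-1}\int_0^\infty s^lU_k\,\rd s$, for $R>0$ by substitution and for $R\in\C_+$ by analyticity. Collecting powers of $R$ gives \eqref{cj}.
\end{proof}

\subsection{The coefficients $c_1$ and $c_2$}
From the definition of $U_0$,
$$\int_0^\infty U_0\,\rd s=m,\qquad\int_0^\infty sU_0\,\rd s=\frac{m(m+1)}{2}.$$
As $J_0=1$, the first identity gives $c_1=m\vol_{n-1}(\partial X)$. To find $U_1$, write $A_1$ as a commutator:
$$A_1=-m(\tr L)\,\partial_s(1-\partial_s^2)^{m-1}=\tfrac12(\tr L)\,[A_0,s].$$
Equation \eqref{recursion} becomes $A_0U_1=-\frac12(\tr L)A_0(sU_0)$. Since $A_0$ annihilates $s^k\e^{-s}$ for $k<m$, only the top term of $sU_0$ contributes, and
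$$U_1=-\frac{\tr L}{2}\,\frac{s^m\e^{-s}}{(m-1)!},\qquad\int_0^\infty U_1\,\rd s=-\frac m2\tr L.$$
With $J_1=\tr L=(n-1)H$ we obtain
$$c_2=\left(\frac{m(m+1)}{2}-\frac m2\right)\int_{\partial X}\tr L\,\rd S=\frac{m^2}{2}(n-1)\int_{\partial X}H\,\rd S.$$
For convex $X$, the intrinsic volumes are defined by Steiner's formula
$$\sum_j\omega_jV_{n-j}(X)r^j=\vol_n(X+rB_n)=\vol_n(X)+\int_{\partial X}\int_0^rJ\,\rd t\,\rd S.$$
Comparing coefficients gives $c_j=m^j\omega_jV_{n-j}(X)$ for $j\leq2$. This proves Theorem \ref{mainthm}d).

\subsection{The structure of the higher coefficients}
Give $\nabla_{\partial X}^iL$ the weight $i+1$. Let $\mathcal I_k$ be the span of the complete contractions of tensor products of total weight $k$, with $\mathcal I_0$ the constants. Then $J_k$ and $\tr(L^k)$ lie in $\mathcal I_k$.

The last term of \eqref{laplace} depends on $t$ only through $tL$. So each term of $D_k$ is formed from $k-2$ factors $L$ and two covariant derivatives, and $D_k\mathcal I_l\subset\mathcal I_{k+l}$ by the Leibniz rule. Hence $Q_k$ and $A_k$ raise the weight of the coefficients of a profile by $k$. The inverse of $A_0$ in Lemma \ref{profiles} acts on the variable $s$ alone. By induction in \eqref{recursion}, the coefficients of $U_k$ lie in $\mathcal I_k$ and are given by expressions which depend only on $n$ and $k$. The integrand in \eqref{cj} is therefore a universal element of $\mathcal I_{j-1}$. This proves Theorem \ref{mainthm}e).

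\begin{example}
The recursion is easily continued by hand. Let $n=3$, $\kappa:=\tr L$ and $\sigma:=\tr(L^2)$. Then $A_1U_1=\kappa^2(6-4s)\e^{-s}$ and $A_2U_0=(\kappa^2(s-1)+\sigma(2-6s))\e^{-s}$, so that
$$U_2=\left(\frac{2\sigma-\kappa^2}{4}s^2+\frac{2\sigma+\kappa^2}{8}s^3\right)\e^{-s}.$$
Here $J_2=(\kappa^2-\sigma)/2$ is the Gauss curvature, and \eqref{cj} gives
$$c_3=\int_{\partial X}\left(\tfrac54\kappa^2-\tfrac32\sigma\right)\rd S=\int_{\partial X}(3J_2-H^2)\,\rd S.$$
For $B_3$ this is $8\pi$, in agreement with \cite{barcarbs}. The formula confirms the finding of \cite{ggwillmore} that $c_3$ involves the Willmore energy $\int_{\partial X}H^2\rd S$. It differs from \cite[Theorem 2]{ggwillmore}, which has no Gauss curvature term. Nothing else in this article depends on this example.
\end{example}

\section{Meromorphic continuation and resonances}\label{mero}

\subsection{Continuation of $\M_X$}
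The following result contains Theorem \ref{mainthm}a).

\begin{thm}\label{continuation}
Both $\cZ(R)^{-1}$ and $\M_X(R)$ are meromorphic in $\C$, and $0$ is not a pole of $\M_X$.
\end{thm}

\begin{proof}
By Lemma \ref{kernel}, Theorem \ref{merofred} applies to $\cZ(1)^{-1}\cZ(R)$. So $\cZ(R)^{-1}$ is meromorphic, and by \eqref{magZ} so is $\M_X$. For $0<R\leq1$ the sets $R\cdot X$ lie in a fixed closed ball, whose magnitude is finite by \eqref{meckes}. Hence $\M_X$ is bounded on $(0,1]$, which excludes a pole at $0$.
\end{proof}

\begin{remark}
This proof relies only on Section \ref{operator}, so it applies to every compact subset of $\R^{2m-1}$. Magnitude is an isometric invariant and $\R^{2m-2}\subset\R^{2m-1}$. Thus Theorem \ref{mainthm}a) holds for all compact subsets of Euclidean space, in any dimension.
\end{remark}

\subsection{The Dirichlet-to-Neumann operator and the poles of $\M_X$}
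We recall the definition of the resonances from \cite{gg}. With traces taken from $\Omega$, put
$$\cD_R^{2k}u:=\big((R^2-\Delta)^ku\big)|_{\partial X},\qquad\cD_R^{2k+1}u:=\partial_\nu(R^2-\Delta)^ku,$$
and let
$$\mathcal H_+:=\bigoplus_{j=0}^{m-1}H^{2m-j-1/2}(\partial X),\qquad\mathcal H_-:=\bigoplus_{j=m}^{n}H^{2m-j-1/2}(\partial X).$$
The Barcel\'o--Carbery problem with data $\phi\in\mathcal H_+$ is
\begin{equation}\label{bvp}
u\in H^{2m}(\Omega),\qquad P_Ru=0\ \text{ in }\Omega,\qquad\cD_R^ju=\phi_j\ \text{ for }j<m.
\end{equation}

\begin{prop}\label{dtn}
For $R\in\Gamma_{\frac{\pi}{n+1}}$, problem \eqref{bvp} has exactly one solution $u$. The operator $\Lambda(R):\mathcal H_+\to\mathcal H_-$, $\phi\mapsto(\cD_R^ju)_{j=m}^n$, continues meromorphically to $\C$.
\end{prop}

\begin{proof}
By \eqref{laplace}, $\cD_R^j=\pm\partial_\nu^j+\sum_{i<j}b_{ji}(R)\partial_\nu^i$, where $b_{ji}(R)$ is a differential operator on $\partial X$ of order at most $j-i$, polynomial in $R$. This triangular system has an inverse of the same form. Theorem \ref{trace} therefore provides bounded operators $E_R:\mathcal H_+\to H^{2m}$, polynomial in $R$, with $\cD_R^jE_R\phi=\phi_j$ for $j<m$. Define
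$$u_R:=K_R*\cZ(R)^{-1}\big((E_R\phi)|_X\big).$$
Then $P_Ru_R=0$ in $\Omega$, and $u_R-E_R\phi$ vanishes on $X$. In particular $\cD_R^ju_R=\phi_j$ for $j<m$.

Take open balls $X\subset B\Subset B'$. By Lemma \ref{kernel} and Theorem \ref{continuation}, $\phi\mapsto u_R$ is a meromorphic family of operators into $H^m(B')$. Theorem \ref{regularity}, applied to $u_R-E_R\phi$, gives
$$\|u_R\|_{H^{2m}(\Omega\cap B)}\leq C\left(\|u_R\|_{H^m(B')}+\|\phi\|_{\mathcal H_+}\right)$$
with $C$ locally uniform in $R$. Near any $R_1\in\C$, after multiplication by a power of $R-R_1$, the family is thus holomorphic into $H^m(\Omega\cap B)$ and bounded into $H^{2m}(\Omega\cap B)$. The $H^m$-continuous functionals are dense in the dual of the latter space. So the family is weakly holomorphic into $H^{2m}(\Omega\cap B)$, and hence holomorphic. Taking traces shows that $\phi\mapsto(\cD_R^ju_R)_{j=m}^n$ is meromorphic in $\C$.

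For $R\in\Gamma_{\frac{\pi}{n+1}}$, the function $u_R$ exists by Corollary \ref{invertible}. It is smooth in $\Omega$ and decays exponentially with all its derivatives, so it solves \eqref{bvp}. By Theorem \ref{trace}, a solution with $\phi=0$ extends by zero to a function $u\in\V$ with $a_R(u,u)=0$. Then $u=0$ by \eqref{narrow}.
\end{proof}

\begin{deef}\label{resonances}
The \emph{generalized scattering resonances} of $X$ are the poles of $\Lambda$. They form the set $\mathrm{P}_\Lambda(X)$.
\end{deef}

\begin{prop}
Every pole of $\M_X$ lies in $\mathrm{P}_\Lambda(X)\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $R>0$. Since $\int K_R=R^{-2m}$, we have $\int h_R=R^{-2m}\langle w_R,1\rangle$, and therefore $n!\omega_n\M_X(R)=R^n\int_{\R^n}h_R\,\rd x$. By exponential decay and Theorem \ref{regularity}, applied to $h_R-1$, the function $h_R$ solves \eqref{bvp} with the data $\phi_R:=(\cD_R^j1)_{j<m}=(1,0,R^2,0,\dots)$.

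Put $I_k:=R^{-2k}\int_\Omega(R^2-\Delta)^kh_R\,\rd x$. Then $I_m=0$, and the divergence theorem gives $I_k-I_{k-1}=R^{-2k}\int_{\partial X}\cD_R^{2k-1}h_R\,\rd S$. Summing over $k$, we recover the boundary formula of \cite{barcarbs,gg}:
$$n!\omega_n\M_X(R)=\vol_n(X)R^n-\sum_{k=1}^mR^{n-2k}\int_{\partial X}\cD_R^{2k-1}h_R\,\rd S.$$
Each integrand is either zero or a component of $\Lambda(R)\phi_R$. So the right hand side continues holomorphically to the complement of $\mathrm{P}_\Lambda(X)\cup\{0\}$. The origin is not a pole, by Theorem \ref{continuation}.
\end{proof}

This completes the proof of part b), and with it the proof of Theorem \ref{mainthm}.

\appendix
\section{Standard results}\label{app}

The first result is the meromorphic Fredholm theorem \cite[Theorem XIII.13]{reedsimon}.

\begin{thm}\label{merofred}
Let $F(R)$, $R\in\C$, be a meromorphic family of compact operators on a Hilbert space, whose Laurent coefficients of negative degree have finite rank. If $1+F(R)$ is invertible at one regular point, then $(1+F(R))^{-1}$ is meromorphic in $\C$.
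\end{thm}

In the other two, $X$ is a smooth, compact domain and $\Omega=\R^n\setminus X$. For the trace theorem see \cite[Chapter 1, Sections 8 and 11]{lionsmagenes}.

\begin{thm}\label{trace}
For an integer $k\geq1$, the map $u\mapsto(\partial_\nu^ju)_{j<k}$ is bounded from $H^k(\Omega)$ to $\bigoplus_{j<k}H^{k-j-1/2}(\partial X)$. It has a bounded right inverse with values in $H^k(\R^n)$. Its kernel is the closure of $C_c^\infty(\Omega)$, and consists of the functions whose extension by zero lies in $H^k(\R^n)$.
\end{thm}

The last is boundary regularity for a strongly elliptic Dirichlet problem \cite[Section 9]{agmon}. It concerns bounded $R$ only, and we use it only for the statements about $\Lambda$.

\begin{thm}\label{regularity}
Let $B\Subset B'$ be open balls containing $X$. Suppose that $u\in H^m(B')$ vanishes on $X$ and that $P_Ru$ is square integrable on $\Omega\cap B'$. Then $u\in H^{2m}(\Omega\cap B)$ and
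$$\|u\|_{H^{2m}(\Omega\cap B)}\leq C\left(\|P_Ru\|_{L^2(\Omega\cap B')}+\|u\|_{H^m(B')}\right),$$
with $C$ uniform for $R$ in bounded subsets of $\C$.
\end{thm}

\end{document}
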